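\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[Frobenius groups of automorphisms]{Frobenius groups of automorphisms\\ with no restriction on\\ the fixed points of the kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a Frobenius group $FH$ with kernel $F$ and complement $H$ acts coprimely on a finite group $G$, and that $C_G(H)$ is solvable of Fitting length $n$. We show, with no hypothesis on $C_G(F)$, that $[G,F]$ is solvable and has the same Fitting length as $C_{[G,F]}(H)$. Hence $G=F_n(G)C_G(F)$ and $|G:F_n(G)|\leq |C_G(F)|$, and this bound is attained for every $n$. It replaces the bounds depending on $|C_G(F)|$, $|F|$ and $n$ obtained by Khukhro and Makarenko for $n=1$ and by Ercan and G\"{u}lo\u{g}lu in general.
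\end{abstract}

\maketitle

\section{introduction}

Only finite groups are considered. We write $F_n(G)$ for the $n$-th Fitting subgroup of $G$, and $f(G)$ for the Fitting length of a solvable group $G$. When a group $A$ acts coprimely on $G$, one expects $G$ to be not much more complicated than $C_G(A)$. For the Fitting length this was made precise by Thompson \cite{Th}, and Turull \cite{Tur} gave the estimate its linear form:\medskip

\textit{If $A$ and $G$ are solvable, then $f(G)\leq f(C_G(A))+2\ell(A)$, where $\ell(A)$ is the composition length of $A$.}\medskip

Much more is true if $A=FH$ is a Frobenius group with kernel $F$ and complement $H$. Khukhro \cite{K1}, \cite{K2} showed that if $C_G(F)=1$, then $F_k(C_G(H))=F_k(G)\cap C_G(H)$ for all $k$, so that $f(G)=f(C_G(H))$; for this he did not need coprimeness. In the coprime case the hypothesis $C_G(F)=1$ has since been relaxed in two directions. The first allows $C_G(F)$ to be small. Khukhro and Makarenko \cite[Theorem 2.1]{KM} treated nilpotent $C_G(H)$, and Ercan and G\"{u}lo\u{g}lu \cite{EG1} proved the following.\medskip

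$(i)$ \textit{If $G$ is solvable and $n=f(C_G(H))$, then $|G:F_n(G)|$ is bounded by a function of $|C_G(F)|$, $|F|$ and $n$.}\medskip

The second allows $C_G(F)$ to be large but prescribes how $H$ acts on it. Ercan, G\"{u}lo\u{g}lu and \"{O}\u{g}\"{u}t \cite{EGO} obtained the next result.\medskip

$(ii)$ \textit{If $G=[G,F]$ is solvable and $C_{C_G(F)}(h)=1$ for all $1\neq h\in H$, then $f(G)=f(C_G(H))$.}\medskip

Related theorems are known when $C_G(F)$ is a TNI-subgroup \cite{EG2}, and when the kernel is a Carter subgroup of the group acted on \cite{EG3}.

We show that no condition on $C_G(F)$ is needed at all.\medskip

\textbf{Theorem.} \textit{Let $A=FH$ be a Frobenius group with kernel $F$ and complement $H$ acting coprimely on a group $G$. If $C_{[G,F]}(H)$ is solvable, then $[G,F]$ is solvable and}
\[
f([G,F])=f(C_{[G,F]}(H)).
\]

This contains $(ii)$, and it gives the best possible form of $(i)$.\medskip

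\textbf{Corollary.} \textit{Let $A=FH$ act coprimely on $G$ as above, and let $C_G(H)$ be solvable of Fitting length $n$. Then $G=F_n(G)C_G(F)$. In particular}
\[
|G:F_n(G)|\leq |C_G(F)|,
\]
\textit{and if $G$ is solvable then $f(G)\leq f(C_G(H))+f(C_G(F))$.}\medskip

Thus the bound in $(i)$ depends neither on $|F|$ nor on $n$. Moreover $G/F_n(G)$ is a homomorphic image of $C_G(F)$, so its rank, exponent and derived length are controlled as well as its order. The classification of finite simple groups is used only to prove that $[G,F]$ is solvable, and is not needed for solvable $G$. In Section 4 we show that the bound is attained for every $n$ and that the Corollary fails without coprimeness.

The proofs in \cite{K2}, \cite{KM}, \cite{EG1} and \cite{EG3} rest on showing that an element of $C_G(H)$ which acts nontrivially on a suitable module $V$ also acts nontrivially on $C_V(H)$. In our generality this is false, and Khukhro's equality of the Fitting series fails even for $G=[G,F]$ (Example \ref{ex:upper}). We use the lower Fitting series instead, and carry through the induction the assertion that
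\[
[C_V(H),S]\cap[V,F]\neq0
\]
for a suitable subgroup $S$ of $C_G(H)$. A nonzero element of this intersection has trace zero under $F$, and this relation is what yields the same assertion for the next module. The analysis of $H$-orbits on homogeneous components follows \cite{K1} and \cite{KM}, and a product over $F$ is used in a similar way in the proof of \cite[Proposition 2.1]{EG3}. The new ingredients are the inductive assertion and the dimension count which proves it.

\section{Preliminaries}

From now on $A=FH$ is a Frobenius group with kernel $F$ and complement $H$. Actions need not be faithful, and the standard properties of coprime action are used without comment. If $A$ permutes a set containing $\omega$, then $A_\omega$, $F_\omega$ and $H_\omega$ denote the stabilizers of $\omega$. An $H$-orbit is \emph{regular} if it has length $|H|$.

\begin{lemma}[{\cite[Lemma 2.5]{KMS}}]\label{free}
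If $A$ acts linearly on a vector space $V$ over a field $k$ and $C_V(F)=0$, then $V$ is a free $kH$-module.
\end{lemma}

Consequently, for every $kA$-module $V$ with $\operatorname{char}k\nmid|A|$ we have
\begin{equation}\label{split}
C_V(H)=C_V(A)\oplus C_{[V,F]}(H),\qquad \dim C_{[V,F]}(H)=\frac{\dim[V,F]}{|H|}.
\end{equation}

The next fact appears in the proof of \cite[Proposition 2.4]{KM}.

\begin{lemma}\label{orbits}
Let $A$ act transitively on a set $\Omega$, and let $\omega\in\Omega$ satisfy $H_\omega\neq1$. Then $A_\omega=F_\omega H_\omega$, and every $H$-orbit on $\Omega$ not containing $\omega$ is regular.
\end{lemma}

\begin{proof}
By the Schur--Zassenhaus theorem, $H_\omega$ lies in a complement to $F_\omega$ in $A_\omega$, and this complement lies in a conjugate of $H$. That conjugate meets $H$ nontrivially, so it is $H$. Hence $A_\omega=F_\omega H_\omega$.

Every $H$-orbit contains a point $\omega u$ with $u\in F$. Suppose that $1\neq h\in H$ fixes $\omega u$. Then $h\in (A_\omega)^u\cap H\leq FH_\omega\cap H=H_\omega$, and so $u^hu^{-1}\in F_\omega$. The map $y\mapsto y^hy^{-1}$ is injective on $F$ and sends $F_\omega$ into, hence onto, itself. Therefore $u\in F_\omega$ and $\omega u=\omega$.
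\end{proof}

The following estimates are standard; part $(b)$ is a weak form of a character formula of Isaacs \cite{Is}. We include the short proof.

\begin{lemma}\label{class2}
Let $E$ be a $q$-group such that $\bar E=E/Z(E)$ is elementary abelian, and let a $q'$-group $B$ act on $E$. Let $Y$ be a $\mathbb{C}EB$-module, with character $\chi$, on which $Z(E)$ acts faithfully by scalars. Let $K\leq B$.

$(a)$ Commutation induces a nondegenerate $B$-invariant alternating form on $\bar E$. The subspaces $C_{\bar E}(K)$ and $[\bar E,K]$ are nondegenerate, and so have even dimension.

$(b)$ $|\chi(b)|\leq\chi(1)\,|[\bar E,b]|^{-1/2}$ for all $b\in B$.

$(c)$ If $S\leq C_E(K)$ has image of order $s$ in $\bar E$, then
\[
\dim[C_Y(K),S]\geq(1-1/s)\dim C_Y(K).
\]
\end{lemma}

\begin{proof}
The group $Z(E)$ is cyclic and is centralized by $B$, and all commutators lie in its subgroup of order $q$. This gives the form. Since $\bar E$ is the orthogonal direct sum of $C_{\bar E}(K)$ and $[\bar E,K]$, part $(a)$ follows.

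Let $e\in C_E(K)\setminus Z(E)$. By $(a)$, $e$ is conjugate in $C_E(K)$ to $ez$ for some $1\neq z\in Z(E)$. Hence $e$ has trace zero on $C_Y(K)$. Averaging traces over $S$ gives $\dim C_Y(SK)\leq\dim C_Y(K)/s$, which is $(c)$.

Taking $K=1$ we see that $\chi$ vanishes on $E\setminus Z(E)$. Choose an $EB$-invariant Hermitian inner product on $Y$, and give $\operatorname{End}(Y)$ the inner product $\operatorname{tr}(\alpha\beta^*)$. As $e$ runs over a transversal of $Z(E)$ in $E$, the operators $be$ are pairwise orthogonal, each of squared norm $\chi(1)$. Bessel's inequality for the identity operator gives $\sum_e|\chi(be)|^2\leq\chi(1)^2$. If $\bar e\in[\bar E,b]$, then $be$ is a conjugate of $b$ times an element of $Z(E)$, so $|\chi(be)|=|\chi(b)|$. This proves $(b)$.
\end{proof}

The main work is done in the following proposition.

\begin{proposition}\label{key}
Let $A$ act coprimely on a $q$-group $Q$, and let $S\leq C_Q(H)$. Let $p$ be a prime not dividing $|QA|$, and let $V$ be an $\mathbb{F}_pQA$-module on which $Q$ acts faithfully. Assume one of the following.

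\textup{(I)} $Q$ is abelian and $S\cap[Q,F]\neq1$.

\textup{(II)} $Q/Z(Q)$ is elementary abelian, the image of $S$ in it meets $[Q/Z(Q),F]$ nontrivially, and either

\quad\textup{(IIa)} $S=[S,T]$ for some group $T$ of order prime to $|A|$ which acts on $Q$ and centralizes $Z(Q)$, or

\quad\textup{(IIb)} $S=C_Q(H)$ and $C_Q(F)=Z(Q)$.

\noindent Then $[C_V(H),S]\cap[V,F]\neq0$.
\end{proposition}

\begin{proof}
Put $M=1$ in case (I) and $M=Z(Q)$ in case (II). Choose $x\in S\setminus M$ with $xM\in[Q/M,F]$. Then
\begin{equation}\label{trace}
\prod_{a\in A}x^a\in M.
\end{equation}

\textit{Step 1. Reduction to an inequality.} Since $p\nmid|QA|$, the Brauer character of $V$ is afforded by a $\mathbb{C}QA$-module, on which $Q$ acts faithfully. Let $X$ be an irreducible submodule of it, and let $\Omega$ be the set of $Q$-homogeneous components of $X$. By Clifford's theorem $A$ is transitive on $\Omega$. For $Y\in\Omega$ define
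\[
Z_Y=\begin{cases}C_Q(Y)&\text{in case (I)},\\ \{y\in Q: y\text{ acts on }Y\text{ as a scalar}\}&\text{in case (II)}.\end{cases}
\]
Then $M\leq Z_Y$, and $Z_{Ya}=(Z_Y)^a$ for $a\in A$. The set
\[
\Sigma=\{Y\in\Omega: x\notin Z_Y\}
\]
is therefore $H$-invariant. As $Q$ is faithful and $x\notin M$, we can choose $X$ so that $\Sigma$ is nonempty. We shall prove that
\begin{equation}\label{goal}
\dim[C_X(H),S]>\dim C_X(A).
\end{equation}
This is enough. Indeed, the left side equals $\dim C_X(H)-\dim C_X(SH)$, so both sides depend only on the character of $X$. The same inequality then holds for the corresponding summand $X_0$ of $V\otimes\overline{\mathbb{F}}_p$. By \eqref{split}, $[C_{X_0}(H),S]$ meets $[X_0,F]$ nontrivially. The conclusion follows, since the formation of $[C_V(H),S]\cap[V,F]$ commutes with extension of scalars.

Each $Y\in\Omega$ is $S$-invariant, and $S$ commutes with $H$. Hence
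\begin{equation}\label{sum}
\dim[C_X(H),S]=\sum_Y\dim[C_Y(H_Y),S],
\end{equation}
where $Y$ runs over representatives of the $H$-orbits on $\Omega$. Also, for every $Y\in\Omega$,
\begin{equation}\label{fixA}
\dim C_X(A)=\dim C_Y(A_Y)\leq\dim C_Y(H_Y).
\end{equation}
In case (II) the group $E=Q/C_Q(Y)$ has centre $Z_Y/C_Q(Y)$, so Lemma \ref{class2} applies to $E$, $A_Y$ and $Y$, with $\bar E=Q/Z_Y$. We put $s_Y=|SZ_Y/Z_Y|$.\smallskip

\textit{Step 2. In case \textup{(II)} we have $s_Y\geq3$ for all $Y\in\Sigma$. If $s_Y=3$, then either $|A|$ is odd, or \textup{(IIb)} holds and $|F|$ is odd.}

Clearly $s_Y>1$. Since $Z_Y=\{y\in Q:[y,Q]\leq C_{Z(Q)}(Y)\}$, every automorphism of $Q$ centralizing $Z(Q)$ normalizes $Z_Y$ and preserves the form on $Q/Z_Y$. In case (IIa) the image $\bar S$ of $S$ in $Q/Z_Y$ thus satisfies $\bar S=[\bar S,T]$. So $s_Y\neq2$, and if $s_Y=3$ then $|T|$ is even and $|A|$ is odd.

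Assume (IIb), so that $F$ acts on $Q/Z_Y$ and preserves the form. It suffices to show that $s_Y=q$ forces $|H|$ to be even, for then $q$ and $|F|$ are odd. Let $W$ and $\bar W$ be obtained from $Q/Z(Q)$ and $Q/Z_Y$ by extending scalars to $\overline{\mathbb{F}}_q$. Let $W_\psi$ and $\bar W_\psi$ be their $F$-homogeneous components, indexed by the irreducible characters $\psi$ of $F$. As $C_W(F)=0$, only nonprincipal $\psi$ occur, and $H$ permutes these in regular orbits. Hence $C_W(H)$ is a direct sum of subspaces $I_{\mathcal O}\leq\bigoplus_{\psi\in\mathcal O}W_\psi$, one for each $H$-orbit $\mathcal O$, and $I_{\mathcal O}$ projects onto $W_\psi$ for every $\psi\in\mathcal O$.

The natural map $W\to\bar W$ is an $F$-epimorphism. If $s_Y=q$, it sends $C_W(H)$ onto a line. It follows that the $\psi$ with $\bar W_\psi\neq0$ lie in a single $H$-orbit, and that $\dim\bar W_\psi=1$ for each of them. Fix such a $\psi$. It is linear, and the form pairs $\bar W_\psi$ nondegenerately with $\bar W_{\psi^{-1}}$. Since the form is alternating, $\psi^{-1}\neq\psi$. Some element of $H$ therefore interchanges $\psi$ and $\psi^{-1}$, and this element has even order.\smallskip

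\textit{Step 3. We may assume that $\Sigma$ is a single $H$-orbit.}

For $Y\in\Sigma$ we have
\[
\dim[C_Y(H_Y),S]\geq\tfrac23\dim C_Y(H_Y).
\]
In case (I) this holds because $x$ acts on $Y$ as a scalar different from $1$. In case (II) it follows from Step 2 and Lemma \ref{class2}$(c)$. Suppose that $\Sigma$ contains two $H$-orbits. By \eqref{fixA} they contribute at least $\frac43\dim C_X(A)$ to \eqref{sum}. By Lemma \ref{orbits} one of them is regular, so their contribution is also positive. This gives \eqref{goal}.\smallskip

Now fix $Y\in\Sigma$, and put $B=A_Y$ and $K=H_Y$. We write $Q/Z_Y$ additively and use bars for images in it.\smallskip

\textit{Step 4. $B$ does not centralize $\bar x$, and case \textup{(II)} holds.}

For $a\in A$ we have $\overline{x^a}\neq0$ if and only if $Ya^{-1}\in\Sigma$, that is, if and only if $a\in HB$. Each element of $HB$ can be written as $hb$ in exactly $|K|$ ways. Hence, by \eqref{trace},
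\[
|H|\sum_{b\in B}\bar x^{\,b}=\sum_{h\in H}\sum_{b\in B}\overline{x^{hb}}=|K|\sum_{a\in A}\overline{x^a}=0.
\]
Since $\bar x\neq0$ and $q\nmid|A|$, the group $B$ cannot centralize $\bar x$. In case (I), however, $Q/Z_Y$ acts faithfully by scalars on $Y$ and so is centralized by $B$.\smallskip

\textit{Step 5. Proof of \eqref{goal}.}

Put $D=B$ if $K=1$, and $D=F_Y$ if $K\neq1$. Then $B=DK$ by Lemma \ref{orbits}. As $K$ centralizes $\bar x$, the group $D$ acts nontrivially on $\bar E=Q/Z_Y$. In particular, if $K\neq1$ then $B$ is a Frobenius group with kernel $D$ and complement $K$. Set
\[
s=s_Y,\quad t=|K|,\quad r=|D:C_D(\bar E)|,\quad \varepsilon=\sum_{1\neq k\in K}|[\bar E,k]|^{-1/2}.
\]
Note that $r\geq2$ and $q\nmid r$. We have
\[
\dim C_Y(K)-\dim C_Y(B)=\dim[Y,D]/t;
\]
this is trivial if $K=1$, and otherwise it is \eqref{split} for $B$. By Lemma \ref{class2}$(a)$, $|[\bar E,g]|\geq q^2$ for all $g\in D\setminus C_D(\bar E)$. Averaging the character of $Y$ over $D$ and over $K$, we obtain from Lemma \ref{class2}$(b)$ that
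\[
\dim[Y,D]\geq\Bigl(1-\frac1r\Bigr)\Bigl(1-\frac1q\Bigr)\dim Y,\qquad \dim C_Y(K)\leq\frac{1+\varepsilon}{t}\dim Y.
\]
By \eqref{sum}, \eqref{fixA} and Lemma \ref{class2}$(c)$,
\begin{align*}
\dim[C_X(H),S]-\dim C_X(A)&\geq\Bigl(1-\frac1s\Bigr)\dim C_Y(K)-\dim C_Y(B)\\
&=\frac{\dim[Y,D]}{t}-\frac{\dim C_Y(K)}{s}.
\end{align*}
So it remains to verify that
\begin{equation}\label{num}
\frac{1+\varepsilon}{s}<\Bigl(1-\frac1r\Bigr)\Bigl(1-\frac1q\Bigr).
\end{equation}

If $K=1$ then $\varepsilon=0$. Suppose that $K\neq1$. Both $|D|$ and $|C_D(\bar E)|$ are congruent to $1$ modulo $t$, so $r>t$. By Lemma \ref{free} the nonzero space $U=[\bar E,D]$ is a free $\mathbb{F}_qK$-module, of rank $\dim C_U(K)$. It is nondegenerate, and it is the orthogonal direct sum of $C_U(K)$ and $[U,K]$. Its rank is therefore even, hence at least $2$. Thus $\dim[\bar E,k]\geq2t(1-1/|k|)$ for $k\in K$. Here $|k|\geq2$ for $k\neq1$, and $|k|\geq3$ if $q=2$. So
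\begin{align*}
\varepsilon&\leq(t-1)\,3^{-t/2}<\tfrac12&&\text{if $q$ is odd},\\
\varepsilon&\leq(t-1)\,2^{-2t/3}\leq\tfrac12&&\text{if $q=2$}.
\end{align*}
The last inequalities are $4(t-1)^2<3^t$ and $8(t-1)^3\leq4^t$, valid for all integers $t\geq2$. We now check \eqref{num} in four cases.

If $q\geq5$, the left side is at most $3/10$ and the right side is at least $2/5$.

If $q=2$, then $s\geq4$ by Step 2, and $r$ and $t$ are odd. For $K=1$ the two sides are at most $1/4$ and at least $1/3$. For $K\neq1$ we have $r\geq5$, and they are at most $3/8$ and at least $2/5$.

If $q=3$ and $r\geq4$, the left side is less than $1/2$ and the right side is at least $1/2$.

Finally let $q=3$ and $r=2$. Then $K=1$ and $|B|$ is even, and \eqref{num} says that $s>3$. Suppose that $s=3$. By Step 2, (IIb) holds and $|F|$ is odd. Then $F$ normalizes $Z_{Y'}$ for every $Y'\in\Sigma$, so $\Sigma$ is $A$-invariant. Hence $\Omega=\Sigma$ is a regular $H$-orbit, and $|B|=|A|/|H|=|F|$ is odd. This contradiction proves \eqref{num}, and with it the proposition.
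\end{proof}

The last lemma is needed only for nonsolvable groups. It uses the following consequence of the classification (see \cite{GLS}): a group of automorphisms of a nonabelian simple group $J$ whose order is prime to $|J|$ is cyclic.

\begin{lemma}\label{solv}
Let $A$ act coprimely on $G=[G,F]$. If $C_G(H)$ is solvable, then so is $G$.
\end{lemma}

\begin{proof}
Suppose not. Passing to a quotient, we may assume that $G$ has an $A$-invariant normal subgroup $N\neq1$ which is a direct product of nonabelian simple groups. Let $J$ be any of these factors. If $H_J=1$, then $\{\prod_{h\in H}y^h:y\in J\}$ is a subgroup of $C_G(H)$ isomorphic to $J$, which is impossible. So $H$ has no regular orbit on the factors. By Lemma \ref{orbits} the $A$-orbit of $J$ is a single $H$-orbit. Its length divides $|H|$, whence $F\leq A_J$. Now $FH_J$ induces a cyclic group on $J$, so $F=[F,H_J]$ centralizes $J$. Thus $F$ lies in the normal subgroup $C_{GA}(N)$ of $GA$. Then $G=[G,F]$ centralizes $N$, which is absurd.
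\end{proof}

\section{Proof of Theorem}

For a solvable group $G$ put $R_0(G)=G$, and let $R_{i+1}(G)$ be the nilpotent residual of $R_i(G)$. Thus $f(G)$ is the least $n$ with $R_n(G)=1$. The operators $R_i$ preserve inclusions and commute with epimorphisms. The choice of the subgroups $Q$ below is the usual Hall--Higman reduction \cite{HH}.

\begin{proposition}\label{ind}
Let $A$ act coprimely on a solvable group $G=[G,F]$ with $f(G)=n\geq1$, and put $C=C_G(H)$. Let $p$ be a prime not dividing $|A|$, and let $V$ be an irreducible $\mathbb{F}_pGA$-module on which $G$ acts faithfully. Then
\[
[C_V(H),R_{n-1}(C)]\cap[V,F]\neq0.
\]
\end{proposition}

\begin{proof}
We use induction on $n$. Note that $O_p(G)=1$. It suffices to find a prime $q\neq p$, an $A$-invariant $q$-subgroup $Q$ of $G$, and a subgroup $S\leq Q\cap R_{n-1}(C)$ satisfying (I) or (II) of Proposition \ref{key}.

Let $n=1$. Then $G$ is a nilpotent $p'$-group, and $F$ acts nontrivially on its Sylow $q$-subgroup for some $q$. Let $Q$ be minimal among the $A$-invariant $q$-subgroups of $G$ not centralized by $F$, and put $M=C_Q(F)$ and $S=C_Q(H)$. By minimality $Q=[Q,F]$ and $\Phi(Q)\leq M$. So $M$ is normal in $QF$ and is centralized by $F$, and hence by $[Q,F]=Q$. The group $Q/M$ is nontrivial and elementary abelian, and $C_{Q/M}(F)=1$. By Lemma \ref{free}, $S\not\leq M$. If $Q$ is abelian, then (I) holds. Otherwise $Z(Q)=M$ by minimality, and (II) holds with (IIb).

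Now let $n\geq2$. Put $N=R_{n-2}(G)$, let $q$ be a prime dividing the order of the nilpotent group $R_{n-1}(G)$, and put $L=O^q(N)$. Then $q\neq p$. The nontrivial group $Q_0=O_q(R_{n-1}(G))$ satisfies $[Q_0,N]=Q_0$. So $N$ does not induce a $q$-group on $Q_0$, and $L$ does not centralize $Q_0$.

Let $Q$ be minimal among the $A$-invariant normal $q$-subgroups of $G$ not centralized by $L$, and put $M=C_Q(L)$. Every proper $GA$-invariant subgroup of $Q$ lies in $M$, so $W=Q/M$ is an irreducible $\mathbb{F}_qGA$-module. Since $L$ is generated by $q'$-elements and does not centralize $Q$, it acts nontrivially on $W$. Hence $Q=[Q,L]\leq L$, and so $M\leq Z(Q)$. If $Q$ is nonabelian, then $M=Z(Q)$ by minimality.

The normal nilpotent subgroup $R_{n-1}(G)$ of $GA$ centralizes the chief factor $W$, but $N$ does not. So $G/C_G(W)$ has Fitting length $n-1$. The centralizer of $H$ in this group is the image of $C$, and induction gives
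\begin{equation}\label{hyp}
[C_W(H),R_{n-2}(C)]\cap[W,F]\neq0.
\end{equation}

Let $P$ be an $A$-invariant Hall $q'$-subgroup of $N$; then $P\leq L$. The group $C_P(H)$ is a Hall $q'$-subgroup of $C_N(H)$, and $R_{n-2}(C)$ is a normal subgroup of $C_N(H)$. So $T=P\cap R_{n-2}(C)$ is a Hall $q'$-subgroup of $R_{n-2}(C)$. Set
\[
S=[C_Q(H),T].
\]
Then $S\leq R_{n-2}(C)$, and $S=[S,T]$ by coprime action. Therefore $S\leq R_{n-1}(C)$.

The group induced by $N$ on $W$ is nilpotent and is normal in the irreducible group induced by $GA$, so it is a $q'$-group. Thus $T$ and $R_{n-2}(C)$ induce the same group on $W$, and the image of $S$ in $W$ is $[C_W(H),R_{n-2}(C)]$. By \eqref{hyp} there is $x\in S\setminus M$ with $xM\in[W,F]$.

If $Q$ is nonabelian, then $T\leq L$ centralizes $M=Z(Q)$, and (II) holds with (IIa). Suppose that $Q$ is abelian. The subgroup $[Q,P]$ is $A$-invariant and contains $S$, and it meets $M\leq C_Q(P)$ trivially. Hence
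\[
\prod_{u\in F}x^u\in[Q,P]\cap M=1.
\]
This means that $x\in[Q,F]$, so (I) holds.
\end{proof}

\begin{proof}[Proof of Theorem]
Since $[G,F,F]=[G,F]$, we may assume that $G=[G,F]\neq1$. By Lemma \ref{solv}, $G$ is solvable. Let $n=f(G)$ and $C=C_G(H)$; clearly $f(C)\leq n$.

Choose a prime $p$ not dividing $|GA|$. The regular $\mathbb{F}_pGA$-module is faithful and completely reducible, so it has an irreducible summand $V$ on which $R_{n-1}(G)$ acts nontrivially. Then $G/C_G(V)$ has Fitting length $n$. Proposition \ref{ind}, applied to this quotient, shows that $R_{n-1}(C)$ acts nontrivially on $C_V(H)$. In particular $R_{n-1}(C)\neq1$, and so $f(C)=n$.
\end{proof}

\begin{proof}[Proof of Corollary]
By the Theorem, $[G,F]$ is a solvable normal subgroup of $G$ of Fitting length at most $n$. Hence $[G,F]\leq F_n(G)$, and $G=[G,F]C_G(F)=F_n(G)C_G(F)$. The remaining assertions follow because $G/F_n(G)$ is a homomorphic image of $C_G(F)$.
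\end{proof}

\section{Examples}

\begin{example}
For every $n\geq1$ and every odd $m$ there is a coprime action with $f(C_G(H))=n$ and $|G:F_n(G)|=|C_G(F)|=m$.

Choose $2n$ distinct odd primes $r_1,\ldots,r_n,p_1,\ldots,p_n$ not dividing $m$. Let $F=U_1\times\cdots\times U_n$ with $|U_i|=r_i$, and let $H$ be of order $2$ and invert $F$. Let $G_0$ be cyclic of order $m$, centralized by $F$ and inverted by $H$. Suppose that $G_{i-1}$ has been constructed and is centralized by $U_i,\ldots,U_n$. Put
\[
\Gamma_i=G_{i-1}A/(U_{i+1}\cdots U_n),\qquad V_i=[\mathbb{F}_{p_i}\Gamma_i,U_i],\qquad G_i=V_i\rtimes G_{i-1},
\]
where $\mathbb{F}_{p_i}\Gamma_i$ is the regular module. Then $V_i$ is a nonzero free $\mathbb{F}_{p_i}G_{i-1}$-module, so $F_1(G_i)=V_i$. Also $C_{V_i}(F)=0$.

For $G=G_n$ we obtain $C_G(F)=G_0$ and $F_n(G)=[G,F]=V_n\cdots V_1$. This subgroup has index $m$ and Fitting length $n$. It contains $C_G(H)$, so $f(C_G(H))=n$ by the Theorem.
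\end{example}

\begin{example}\label{ex:upper}
The inclusion $F_1(C_G(H))\leq F_1(G)$ can fail for a coprime action with $G=[G,F]$.

Let $A=S_3$, and let $R$ be its irreducible module of dimension $2$ over $\mathbb{F}_7$. Then $RA$ acts on the set $R$ by affine maps. Let $Q$ be the group of maps from $R$ to the fifth roots of unity in $\mathbb{F}_{11}$ whose values have product $1$. Let $V$ be the space of maps $R\to\mathbb{F}_{11}$. The group $Q$ acts on $V$ by pointwise multiplication, and we let $RA$ act on $V$ by the permutation representation twisted by the sign character of $A$.

Put $G=VQR$. Since $[R,F]=R$, $[Q,R]=Q$ and $[V,Q]=V$, we have $G=[G,F]$. Also $F_1(G)=V$. Every element of $C_V(H)$ vanishes on the set $C_R(H)$. So the maps in $Q$ which are trivial outside $C_R(H)$ form a subgroup of $C_Q(H)$, of order $5^6$, which centralizes $C_V(H)$. This subgroup is normal in $C_G(H)$. It lies in $F_1(C_G(H))$ and meets $F_1(G)$ trivially.
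\end{example}

\begin{example}
Coprimeness cannot be omitted from the Corollary. Let a point stabilizer $A\cong S_3$ act on $G=S_4$ by conjugation. Then $C_G(H)$ has order $4$ and is nilpotent, but $|G:F_1(G)|=6$ while $|C_G(F)|=3$.
\end{example}

\end{document}
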